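\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Indefinite operators of any even order]{Similarity and Riesz bases for differential operators of any even order with an arbitrary indefinite weight}
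\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expression $(-1)^nw^{-1}(pu^{(n)})^{(n)}$, with $p$ bounded above and away from zero, generates a nonnegative operator $A$ in the Kre\u{\i}n space $L^2_w$. We allow any real locally integrable weight $w$ which is nonzero almost everywhere; its set of turning points is not restricted. For every $n$ we prove that the Friedrichs realization, if injective, is similar to a self-adjoint operator exactly when its resolvent is $O(1/|y|)$ at the points $iy$, and exactly when $w$ passes a test involving only intervals and polynomials of degree less than $n$. For positive definite regular problems with any self-adjoint boundary conditions, the resolvent bound is equivalent to the Riesz basis property. The class of admissible weights shrinks strictly as the order grows. The proof extrapolates a quadratic estimate from finitely many positive weights $\zeta|w|-w$ to the weight $w$.
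\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the eigenvalue problem
\begin{equation}\label{eq:prob}
(-1)^n\bigl(p\,u^{(n)}\bigr)^{(n)}=\lambda\,w\,u
\end{equation}
on an open interval $X\subseteq\nR$. Here $p>0$, the functions $p$ and $1/p$ are essentially bounded, and $w\in L^1_{\rm loc}(X)$ is real and nonzero a.e. The space $\cK=L^2_{|w|}(X)$ with the inner product $[f,g]=\int f\bar g\,w$ is a Kre\u{\i}n space, and multiplication by $\sgn w$ is a fundamental symmetry $J$. If $L$ is a nonnegative self-adjoint realization of the left side of \eqref{eq:prob}, divided by $|w|$, in the Hilbert space $\cK$, then $A=JL$ is nonnegative and self-adjoint in the Kre\u{\i}n space.

The main question about $A$ is whether it is similar to a self-adjoint operator in a Hilbert space. When $A$ is injective and has a nonempty resolvent set, this asks whether neither $0$ nor $\infty$ is a singular critical point of its spectral function; see \cite{La}, \cite[Section~2]{CD} and \cite{BPT}. When the spectrum is discrete, it asks whether the eigenfunctions form a Riesz basis of $\cK$. An obvious necessary condition is \emph{linear resolvent growth}:
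\begin{equation}\tag{LRG}
iy\in\rho(A)\quad\text{and}\quad\|(A-iy)^{-1}\|\le C/|y|\qquad\text{for all }y\in\nR\setminus\{0\}.
\end{equation}
For general operators, resolvent bounds of this kind do not imply similarity, even for perturbations of rank one \cite{NT}.

Most published work concerns $n=1$ and finitely many turning points. Beals \cite{Be} proved the Riesz basis property for weights with power-like behavior at a turning point, and Volkmer \cite{Vo} showed that it can fail. Parfenov \cite{Pa03,Pa04} characterized it for odd weights; see also \cite{CFK}. Kostenko \cite{Ko13,Ko14} proved that in the odd case similarity is equivalent to linear resolvent growth. Without symmetry, the resolvent bound yields a necessary condition on the two Weyl functions \cite{KM,KK}. \'Curgus and Derkach \cite{CD} called it the $D$-property. They treated $A$ as a coupling of two symmetric operators with defect numbers $(1,1)$ and proved sufficiency under an additional hypothesis, the $B$-property. With Trunk \cite{CDT} they later replaced this hypothesis by a sign condition, which led to criteria for further classes of weights.

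For operators of higher order, \'Curgus and Langer \cite{CL} gave sufficient conditions when there are finitely many turning points. Pyatkov \cite{Py89,Py01} developed an interpolation approach which also gives sufficient conditions for elliptic operators. We know of no published characterization for arbitrary weights. With infinitely many turning points the operator is no longer a coupling with finite defect numbers, and for $n\ge2$ there is no maximum principle either.

Our aim is a characterization that is valid in every order and for every weight. It uses the following notion. For an interval $I$, the concentric interval of length $k|I|$ is denoted by $kI$.

\begin{definition}\label{def:T}
The weight $w$ has the \emph{$T_n$-property} on $X$ if there is $c>0$ such that for every compact interval $I$ with $3I\subset X$ and every polynomial $P$ of degree less than $n$ some $\varphi\in H^n_0(3I)$ satisfies
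\begin{gather}
\int|\varphi|^2|w|\le\int_I|P|^2|w|,\qquad |I|^{2n-1}\int|\varphi^{(n)}|^2\le\max_I|P|^2,\label{eq:T1}\\
\Bigl|\int P\,\varphi\,w\Bigr|\ge c\int_I|P|^2|w|.\label{eq:T2}
\end{gather}
\end{definition}

In words, no polynomial of degree less than $n$ may lose almost all of its mass on an interval through cancellation in $w$.

We prove two main theorems. For the Friedrichs realization of \eqref{eq:prob} on any interval, similarity to a self-adjoint operator, (LRG) and the $T_n$-property are equivalent (Theorem~\ref{t:main}). The only excluded case is $X=\nR$ with $w\in L^1(\nR)$, where $A$ has a kernel. For positive definite regular problems, with lower order terms and with any self-adjoint boundary conditions, (LRG) is equivalent to the Riesz basis property (Theorem~\ref{t:reg}). Thus the necessary condition is sufficient in all orders, and no analogue of the $B$-property is needed. We do not treat degenerate leading coefficients $p$, and the condition on the weight is obtained only for the Friedrichs realization.

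The method is as follows. Similarity amounts to a quadratic estimate, an integral over all scales $t>0$. For the positive weights $\zeta|w|-w$ with $\zeta\ge2$, this estimate is a consequence of the spectral theorem. We show that, at each single scale, the integrand for $w$ is dominated by the integrands for $72n+1$ of these positive weights (Theorem~\ref{t:extra}). Locally there are only boundedly many degrees of freedom, so the solutions belonging to the positive weights are almost linearly dependent. As in Krylov's method in linear algebra, the dependence is encoded by a polynomial. The resolvent bound lets us divide out its small roots, and what remains produces a local solution for the weight $w$. The local solutions are then glued together.

In Section~\ref{s:ex} we show that for doubling weights the $T_n$-property does not depend on $n$. We also construct, for every $n$, a weight with the Riesz basis property in order $2n$ but not in order $2n+2$.

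\subsection{Notation}
The inner product and the norm of the Hilbert space $\cK$ are $\la\cdot,\cdot\ra$ and $\|\cdot\|$. We write
\[
\|v\|_I^2=\int_I|v|^2|w|,\qquad \fs[u,v]=\int u^{(n)}\overline{v^{(n)}},\qquad \fs[v]=\fs[v,v],\qquad \fs_I[v]=\int_I|v^{(n)}|^2 .
\]
The complex polynomials of degree less than $n$ form the space $\cP_n$. In Sections 2--4, the positive constants $C$ and $c$ depend only on $n$ and on the constants in the hypotheses. They do not otherwise depend on $w$, on the interval or on $t$. The relation $a\asymp b$ means $cb\le a\le Cb$.

\section{Preliminaries}

\subsection{The resolvent condition}
Let $\fl$ be a closed nonnegative form in $\cK$ with dense domain $\cV$, let $L$ be the associated operator, and let $A=JL$. We also regard $L$ as a map from $\cV$ to its antidual $\cV'$. For $t>0$, $u\in\cV$ and $F\in\cV'$ put
\[
\|u\|_{+t}^2=\|u\|^2+t\,\fl[u],\qquad \|F\|_{-t}=\sup\bigl\{|\la F,\phi\ra|:\ \phi\in\cV,\ \|\phi\|_{+t}\le1\bigr\}.
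\]
Then $\|f\|_{-t}\le\|f\|$ for $f\in\cK$, and $\|tLu\|_{-t}^2\le t\,\fl[u]$. For $K\ge1$ consider the following relative of Volkmer's inequality \cite{Vo,Ko14}:
\begin{equation}\tag{$V_{K,t}$}
\|u\|^2\le K\bigl(t\,\fl[u]+\|Ju\|_{-t}^2\bigr)\qquad\text{for all }u\in\cV.
\end{equation}
If $\fl$ is replaced by a comparable form, only the value of $K$ changes.

\begin{lemma}\label{l:V}
The operator $A$ satisfies {\rm(LRG)} if and only if $(V_{K,t})$ holds with one $K$ for all $t>0$. The constants control each other. In this case $tL\pm iJ$ maps $\cV$ onto $\cV'$, and
\begin{equation}\label{eq:apriori}
\|u\|_{+t}\le C\,\|(tL\pm iJ)u\|_{-t}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $(V_{K,t})$ and let $F=(tL\pm iJ)u$. Then
\[
t\,\fl[u]=\re\la F,u\ra\le\|F\|_{-t}\|u\|_{+t},\qquad \|Ju\|_{-t}\le\|F\|_{-t}+(t\,\fl[u])^{1/2}.
\]
Inserting this in $(V_{K,t})$ gives \eqref{eq:apriori}. The operators $tL\pm iJ$ are adjoint to each other and both are bounded below, so both are onto. Since $tA\pm i=J(tL\pm iJ)$, we obtain (LRG).

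Conversely, assume (LRG). For $u\in\cV$ let $v=(tL-iJ)^{-1}u$. Then $\|v\|\le C\|u\|$ and $t\,\fl[v]=\re\la u,v\ra\le C\|u\|^2$. Hence
\[
\|u\|^2=t\,\fl[v,u]-i\la v,Ju\ra\le C\|u\|\bigl((t\,\fl[u])^{1/2}+\|Ju\|_{-t}\bigr).\qedhere
\]
\end{proof}

\subsection{Quadratic estimates}
For positive weights the estimate that we need is immediate.

\begin{lemma}\label{l:def}
Let $\zeta\ge2$, $f\in\cK$ and $u(t)=(tL+\zeta-J)^{-1}f$. Then
\[
\|u(t)\|\le\|f\|\qquad\text{and}\qquad\int_0^\infty\fl[u(t)]\,dt\le\|f\|^2.
\]
\end{lemma}

\begin{proof}
The first claim follows from $\zeta-J\ge1$. Let $B$ be the nonnegative self-adjoint operator of the form $\fl$ with respect to the inner product $\la(\zeta-J)\cdot,\cdot\ra$. Then $u(t)=(1+tB)^{-1}(\zeta-J)^{-1}f$. The second claim follows from the spectral theorem, since $\int_0^\infty\lambda(1+t\lambda)^{-2}dt\le1$ for $\lambda\ge0$.
\end{proof}

The next statement is a version of Pyatkov's interpolation criterion \cite{Py89}; compare \cite{AMN}. We include the short proof.

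\begin{proposition}\label{p:Riesz}
Let $\fl$ be positive definite, let $\cV$ be compactly embedded in $\cK$, and let $(V_{K,t})$ hold for all $t>0$. Let $0<t_0\le\infty$. Suppose that for each $f\in\cK$ there are $g_t\in\cV$ and a function $\varepsilon$ on $(0,t_0)$ with
\[
t\,\fl[g_t]+\|Jg_t-f\|_{-t}^2\le\varepsilon(t),\qquad\int_0^{t_0}\varepsilon(t)\,\frac{dt}t\le K_1\|f\|^2 .
\]
Then the eigenfunctions of $A$ form a Riesz basis of $\cK$. If $t_0=\infty$, the Riesz bounds depend only on $K$ and $K_1$.
\end{proposition}

\begin{proof}
The operator $L^{-1}J$ is compact, injective and self-adjoint in $(\cV,\fl)$. So there is an $\fl$-orthogonal basis $(y_k)$ of $\cV$ with $Ay_k=\lambda_ky_k$, where the $\lambda_k$ are real and bounded away from $0$. Normalize it by $\fl[y_k]=|\lambda_k|$. Then $\la Jy_k,y_l\ra=\delta_{kl}\sgn\lambda_k$.

Let $u=(tL+iJ)^{-1}if$. Since $(tL+iJ)(u-g_t)=i(f-Jg_t)-tLg_t$, the estimate \eqref{eq:apriori} gives $t\,\fl[u]\le C\varepsilon(t)$. Expanding $u$ in the basis, we find
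\[
t\,\fl[u]=\sum_k\frac{t|\lambda_k|}{1+t^2\lambda_k^2}\,|\la f,y_k\ra|^2 .
\]
Integration against $dt/t$ yields $\sum_k\arctan(t_0|\lambda_k|)\,|\la f,y_k\ra|^2\le CK_1\|f\|^2$. Thus $(y_k)$ is a complete Bessel sequence in $\cK$. Its biorthogonal sequence $((\sgn\lambda_k)Jy_k)$ has the same Bessel bound. Hence $(y_k)$ is a Riesz basis.
\end{proof}

\subsection{Polynomials on an interval}
For a compact interval $I$ on which $w$ is integrable put
\[
\tau(I)=|I|\,\min\bigl\{\|\pi\|_I^2:\ \pi\text{ is a monic polynomial of degree }n-1\bigr\}.
\]
The minimizer is the orthogonal polynomial, which has $n-1$ simple zeros in $I$. The function $\tau$ is continuous and strictly increasing in $I$, and it tends to $0$ as $I$ shrinks to a point.

\begin{lemma}\label{l:tau}
There is a linear map $P_I:H^n(I)\to\cP_n$ such that the following holds for $v\in H^n(I)$ and $0\le k<n$.
\begin{enumerate}
\item[(a)] $\|v-P_Iv\|_I^2\le\tau(I)\fs_I[v]$ and $\max_I|(v-P_Iv)^{(k)}|^2\le C|I|^{2n-2k-1}\fs_I[v]$.
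\item[(b)] If $t\le\tau(I)$, then $t|I|^{2k+1-2n}\max_I|v^{(k)}|^2\le C(\|v\|_I^2+t\,\fs_I[v])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the minimizer. Choose $P_Iv$ so that $r=v-P_Iv$ vanishes at the zeros of $\pi$ and $r^{(n-1)}$ vanishes at the midpoint of $I$. Then $|r^{(n-1)}|^2\le|I|\fs_I[v]$. Rolle's theorem, applied to the real and imaginary parts, gives the bounds for the lower derivatives. The remainder formula for Lagrange interpolation gives $|r|\le|\pi|\max_I|r^{(n-1)}|$. This proves (a).

For (b), scale so that $I=[0,1]$, and let $0\ne P\in\cP_n$. Write $P=P_1P_2$, where $P_1$ is monic and collects the roots of modulus at most $2$. On $I$ we have $|P_2|\asymp\max_I|P|$ and $|P_1(x)|\ge|x^{n-1-\deg P_1}P_1(x)|$. Therefore $\tau(I)\max_I|P|^2\le C\|P\|_I^2$. Take $P=P_Iv$, multiply by $t/\tau(I)$, and use (a) and the equivalence of norms on $\cP_n$.
\end{proof}

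\section{Extrapolation from positive weights}\label{s:extra}

In this section $Y=[\alpha,\beta]$ is compact, $w\in L^1(Y)$, and $\cV$ is a closed subspace with $H_0^n(Y)\subseteq\cV\subseteq H^n(Y)$. The form is $\fs$, and $Sv$ denotes the functional $\phi\mapsto\fs[v,\phi]$ on $\cV$. The number $t>0$ is fixed. A real function $\chi\in C^\infty(Y)$ is called \emph{admissible} if it equals one and the same constant near $\alpha$ and near $\beta$. In that case $\chi\cV\subseteq\cV$. In the first two subsections we assume that $t<\tau(Y)$.

\subsection{Windows}\label{ss:win}
By Lemma~\ref{l:tau}, an interval with $\tau\le t$ carries only $n$ degrees of freedom at scale $t$, while on an interval with $\tau\ge t$ functions can be cut off at bounded cost. We need both features. We therefore attach to each point a second point near which both are present.

Put $B(x,r)=Y\cap[x-r,x+r]$, and define $\varrho(x)\in(0,|Y|)$ by $\tau(B(x,\varrho(x)))=t$. The function $\varrho$ is $1$-Lipschitz. It is an analogue of the auxiliary functions used for Schr\"odinger operators, as in \cite{Sh}. Let
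\[
\sigma(x)=\min_{y\in Y}\bigl(\varrho(y)+\tfrac1{10}|x-y|\bigr),
\]
and let $x^*$ be a point at which the minimum is attained. Then $\sigma$ is $\frac1{10}$-Lipschitz, and
\begin{equation}\label{eq:sigma}
\sigma\le\varrho,\qquad\sigma(x^*)=\varrho(x^*)\le\sigma(x),\qquad|x-x^*|\le10\,\sigma(x).
\end{equation}
The equality follows from $\varrho(x^*)+\frac1{10}|x-x^*|=\sigma(x)\le\sigma(x^*)+\frac1{10}|x-x^*|$.

The \emph{windows} are the intervals $W(z,a)=B(z,a\sigma(z))$ with $1\le a\le3$. Their length lies between $\sigma(z)$ and $6\sigma(z)$, and on them $0.7\,\sigma(z)\le\sigma\le1.3\,\sigma(z)$. For $v\in H^n(Y)$ put
\[
E(z,v)^2=t\int_{W(z,3)}|v^{(n)}|^2,\qquad D(z,v)^2=t\sum_{k=0}^n\sigma(z)^{2k-2n}\int_{W(z,3)}|v^{(k)}|^2 .
\]

Since $\int_Ydx/\sigma>1$, we can split $Y$ into $M\ge3$ consecutive intervals $Y_j=[x_{j-1},x_j]$ with $\frac13\le\int_{Y_j}dx/\sigma\le\frac12$. Let $z_j$ be the midpoint of $Y_j$. Then $Y_j\subset W(z_j,1)$ and $|Y_j|\asymp\sigma(z_j)$. Let $\Gamma$ be the set of all $z$ for which $W(z,3)$ contains $\alpha$ or $\beta$. With $\delta_z$ the unit mass at $z$, define
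\begin{gather*}
\theta_j=\sigma(z_j^*)/\sigma(z_j)\le1,\qquad\kappa_j^0=\delta_{z_j}+\theta_j\delta_{z_j^*},\\
\vartheta_j=\kappa_j^0(\Gamma),\qquad\kappa_j=\kappa_j^0+\vartheta_j(\kappa_1^0+\kappa_M^0).
\end{gather*}
The last summand serves only to accommodate the boundary conditions. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, applied to functions extended by zero, and let $h_j(v)^2=t\int_{Y_j}(\mathcal Mv^{(n)})^2$. We shall work with the seminorms
\begin{gather*}
\nu_{j,a}(v)^2=\int\|v\|_{W(z,a)}^2\,d\kappa_j(z),\qquad D_j(v)^2=\int D(z,v)^2\,d\kappa_j(z),\\
e_j(v)^2=\int E(z,v)^2\,d\kappa_j(z)+h_j(v)^2+\vartheta_j\bigl(h_1(v)^2+h_M(v)^2\bigr).
\end{gather*}

\begin{lemma}\label{l:win}
The following statements hold for $v\in H^n(Y)$.
\begin{enumerate}
\item[(a)] $D_j(v)\le C\bigl(\nu_{j,1}(v)+e_j(v)\bigr)$.
\item[(b)] $\sum_j\nu_{j,3}(v)^2\le C\|v\|^2$ and $\sum_je_j(v)^2\le Ct\,\fs[v]$.
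\item[(c)] For each $j$, the inequality $\nu_{j,3}(v)\le e_j(v)$ holds on a subspace of $H^n(Y)$ of codimension at most $36n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $z=z_j$ and $F=\|v\|_{W(z^*,1)}^2+E(z^*,v)^2$. By \eqref{eq:sigma} we have $\tau(W(z^*,1))=t$. So Lemma~\ref{l:tau}(b) gives
\[
t\,|v^{(l)}(z^*)|^2\le C\sigma(z^*)^{2n-2l-1}F,\qquad 0\le l<n.
\]
Taylor's formula at $z^*$ yields $D(z^*,v)^2\le CF$. The window $W(z,3)$ lies within distance $13\sigma(z)$ of $z^*$, so the same formula yields
\begin{align*}
D(z,v)^2&\le C\sum_{l<n}\theta_j^{2n-2l-1}F+\frac{Ct}{\sigma(z)}\Bigl(\int_{B(z,13\sigma(z))}|v^{(n)}|\Bigr)^2+E(z,v)^2\\
&\le C\bigl(\theta_jF+h_j(v)^2+E(z,v)^2\bigr).
\end{align*}
This is (a) for the part $\kappa_j^0$ of $\kappa_j$. Add the same inequalities for the indices $1$ and $M$, multiplied by $\vartheta_j$.

(b) Fix $x\in Y$. Suppose that $z\in\{z_j,z_j^*\}$ and $x\in W(z,3)$. Then $\sigma(z)\asymp\sigma(x)$, and $\sigma(x)+|x-y|\le C\sigma(z_j)$ for $y\in Y_j$. Hence the mass which $z$ contributes to $\kappa_j^0$ satisfies
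\[
\frac{\sigma(z)}{\sigma(z_j)}\le C\int_{Y_j}\frac{\sigma(x)\,dy}{(\sigma(x)+|x-y|)^2}.
\]
Summing over $j$, we get $\sum_j\kappa_j^0\{z:x\in W(z,3)\}\le C$. The choices $x=\alpha$ and $x=\beta$ show that $\sum_j\vartheta_j\le C$, so the same bound holds with $\kappa_j$ in place of $\kappa_j^0$. Now (b) follows from Fubini's theorem and the maximal theorem.

(c) Split a window $W(z,3)$ into six equal intervals $I$. Each has length at most $\sigma(z)$. It therefore lies in $B(x,\varrho(x))$, where $x$ is its midpoint, and so $\tau(I)\le t$. If $P_Iv=0$ for all six intervals, then $\|v\|_{W(z,3)}\le E(z,v)$ by Lemma~\ref{l:tau}(a). This imposes $6n$ linear conditions, and $\kappa_j$ is carried by at most six points.
\end{proof}

Parts (a) and (b) give an inequality of Hardy type,
\begin{equation}\label{eq:Hardy}
t\sum_{k=0}^n\int_Y\sigma^{2k-2n}|v^{(k)}|^2\le C\|v\|_{+t}^2 .
\end{equation}
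By the Leibniz rule it follows that
\begin{equation}\label{eq:mult}
\|\chi v\|_{+t}\le C\|v\|_{+t}\qquad\text{whenever }|\chi^{(k)}|\le C\sigma^{-k}\text{ for }0\le k\le n.
\end{equation}

\subsection{Local division}
Assume now that $(V_{K,s})$ holds for all $s\le t$, and put $\delta=1/(2\sqrt K)$. If $\lambda\in\mathbb C$ and $|\lambda|\le\delta$, then $\|Ju\|_{-s}\le\|(J-\lambda)u\|_{-s}+\delta\|u\|$. Therefore
\begin{equation}\label{eq:Vl}
\|u\|^2\le4K\bigl(s\,\fs[u]+\|(J-\lambda)u\|_{-s}^2\bigr),\qquad u\in\cV,\quad s\le t.
\end{equation}
The next lemma localizes this inequality. Its right side contains no weighted $L^2$ norm of $v$.

\begin{lemma}\label{l:div}
Let $|\lambda|\le\delta$ and $1\le a<a'\le3$. If $v,v_1,v_2\in\cV$ and $(J-\lambda)v=v_1+tSv_2$ in $\cV'$, then
\[
\nu_{j,a}(v)\le C\bigl(\nu_{j,a'}(v_1)+e_j(v)+e_j(v_2)\bigr),
\]
where $C$ depends only on $n$, $K$ and $a'-a$.
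\end{lemma}

\begin{proof}
For $z\in Y$ choose a smooth $\psi_z$ with $0\le\psi_z\le1$ which equals $1$ on $W(z,a)$, is supported in $W(z,a')$, and satisfies $|\psi_z^{(k)}|\le C\sigma^{-k}$ for $k\le n$. If $z\notin\Gamma$, put $\chi=\psi_z$ and $Z=\{z\}$. If $z\in\Gamma$, put
\[
\chi=1-(1-\psi_z)(1-\psi_{z_1})(1-\psi_{z_M}),\qquad Z=\{z,z_1,z_M\}.
\]
In both cases $\chi$ is admissible, equals $1$ on $W(z,a)$, is supported in $\bigcup_{y\in Z}W(y,a')$, and satisfies \eqref{eq:mult}.

Let $s=\eta^2t$ with $0<\eta<1$. If $\|\phi\|_{+s}\le1$, then $\|\phi\|_{+t}\le1/\eta$, and so $t\,\fs[\chi\phi]\le C/\eta^2$. Since
\[
\la(J-\lambda)\chi v,\phi\ra=\la\chi v_1,\phi\ra+t\,\fs[v_2,\chi\phi],
\]
the inequality \eqref{eq:Vl} for $u=\chi v$ gives
\[
\|v\|_{W(z,a)}^2\le C\sum_{y\in Z}\bigl(\eta^2D(y,v)^2+\|v_1\|_{W(y,a')}^2+\eta^{-2}E(y,v_2)^2\bigr).
\]
Integrate this against $d\kappa_j(z)$. The additional terms $y=z_1$ and $y=z_M$ receive the mass $\kappa_j(\Gamma)\le5\vartheta_j$, while $\kappa_j\ge\vartheta_j(\delta_{z_1}+\delta_{z_M})$. Hence
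\[
\nu_{j,a}(v)^2\le C\bigl(\eta^2D_j(v)^2+\nu_{j,a'}(v_1)^2+\eta^{-2}e_j(v_2)^2\bigr).
\]
By Lemma~\ref{l:win}(a), $D_j(v)\le C(\nu_{j,a}(v)+e_j(v))$. It remains to choose $\eta$ small and absorb.
\end{proof}

\subsection{The estimate at one scale}
Put $N=72n$. In the sums below, $\zeta$ runs through the integers $2,3,\dots,N+2$.

\begin{theorem}\label{t:extra}
Let $t>0$, and suppose that $\fs$ satisfies $(V_{K,s})$ on $\cV$ for all $s\le t$. For $f\in\cK$ let $u_\zeta=(tS+\zeta-J)^{-1}f$. Then there is $g\in\cV$ such that $|g|\le C\sum_\zeta|u_\zeta|$ pointwise and
\begin{equation}\label{eq:extra}
t\,\fs[g]+\|Jg-f\|_{-t}^2\le C\sum_\zeta t\,\fs[u_\zeta].
\end{equation}
The constant depends only on $n$ and $K$.
\end{theorem}

\begin{proof}
\emph{Step 1: two identities.} Let $\Pi(\xi)=\prod_\zeta(\xi-\zeta)$. For a polynomial $q(\xi)$ of degree at most $N$ put
\[
U(q)=\sum_\zeta\frac{q(\zeta)}{\Pi'(\zeta)}\,u_\zeta .
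\]
We have $Ju_\zeta=\zeta u_\zeta-f+tSu_\zeta$. If $\deg q<N$, then $\sum_\zeta q(\zeta)/\Pi'(\zeta)=0$, and so
\begin{equation}\label{eq:id1}
(J-\lambda)U(q)=U\bigl((\xi-\lambda)q\bigr)+tSU(q).
\end{equation}
If $\deg q\le N$ and $q(0)\ne0$, put
\[
G(q)=\frac{\Pi(0)}{q(0)}\sum_\zeta\frac{q(\zeta)}{\zeta\,\Pi'(\zeta)}\,u_\zeta,\qquad R(q)=\frac{\Pi(0)}{q(0)}\,U(q).
\]
The partial fraction expansion of $q/\Pi$ at $0$ shows that the coefficients of the $u_\zeta$ in $G(q)$ add up to $-1$. Hence
\begin{equation}\label{eq:id2}
JG(q)-f=R(q)+tSG(q).
\end{equation}

\emph{Step 2: local solutions.} Assume that $t<\tau(Y)$, and read the indices $j$ modulo $M$. Put $\varepsilon_j=\sum_\zeta e_j(u_\zeta)$. By Lemma~\ref{l:win}(b),
\begin{equation}\label{eq:eps}
\sum_{j=1}^M\varepsilon_j^2\le C\sum_\zeta t\,\fs[u_\zeta].
\end{equation}
For a nonzero polynomial $q$ let $\mathsf M(q)$ be its Mahler measure, that is, the modulus of the leading coefficient times the product of $\max(1,|\lambda|)$ over the roots $\lambda$. If $\deg q\le N$ and $\mathsf M(q)=1$, then the coefficients of $q$ are bounded by $2^N$. In that case $e_k(U(q))\le C\varepsilon_k$ for all $k$.

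Fix $j$. The polynomials of degree at most $N$ form a space of dimension $72n+1$. By Lemma~\ref{l:win}(c), it contains a $q$ with $\mathsf M(q)=1$ and
\[
\nu_{k,3}(U(q))\le C\varepsilon_k\qquad\text{for }k=j,\ j+1.
\]
Suppose that $q=(\xi-\lambda)\tilde q$ with $|\lambda|\le\delta$. Then $\mathsf M(\tilde q)=1$. By \eqref{eq:id1} and Lemma~\ref{l:div},
\[
\nu_{k,3-1/N}(U(\tilde q))\le C\varepsilon_k\qquad\text{for }k=j,\ j+1.
\]
We repeat this, decreasing the window parameter by $1/N$ each time. After at most $N$ steps we reach a polynomial $q_j$ with $\mathsf M(q_j)=1$ which has no root in the disc $|\lambda|\le\delta$ and satisfies $\nu_{k,2}(U(q_j))\le C\varepsilon_k$ for $k=j,j+1$. In particular $|q_j(0)|\ge\delta^N$.

Put $g_j=G(q_j)$ and $r_j=R(q_j)$. These are linear combinations of the $u_\zeta$ with coefficients bounded by $C$. By \eqref{eq:id2},
\begin{equation}\label{eq:local}
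Jg_j-f=r_j+tSg_j,\qquad\nu_{k,2}(r_j)+e_k(g_j)\le C\varepsilon_k\quad(k=j,\ j+1).
\end{equation}

\emph{Step 3: gluing.} The difference $v=g_j-g_{j-1}$ satisfies $Jv=(r_j-r_{j-1})+tSv$. Lemma~\ref{l:div} with $\lambda=0$ and \eqref{eq:local} give $\nu_{j,1}(v)\le C\varepsilon_j$. Then Lemma~\ref{l:win}(a) gives
\begin{equation}\label{eq:close}
D_j(g_j-g_{j-1})\le C\varepsilon_j .
\end{equation}
Take a smooth partition of unity $\chi_1,\dots,\chi_M\ge0$ on $Y$ with $\supp\chi_j\subset Y_j\cup Y_{j+1}$ and $|\chi_j^{(k)}|\le C\sigma^{-k}$ for $k\le n$. We require that $\chi_j=1$ near $x_j$ for $j<M$, and that $\chi_M=1$ near both $\alpha$ and $\beta$. All $\chi_j$ are admissible, so $g=\sum_j\chi_jg_j$ belongs to $\cV$. Clearly $|g|\le C\sum_\zeta|u_\zeta|$.

On $Y_j$ we have $g=g_{j-1}+\chi_j(g_j-g_{j-1})$. Hence $t\,\fs_{Y_j}[g]\le C\varepsilon_j^2$ by \eqref{eq:local} and \eqref{eq:close}. For $\phi\in\cV$, \eqref{eq:local} also gives
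\[
|\la Jg-f,\phi\ra|=\Bigl|\sum_j\bigl(\la r_j,\chi_j\phi\ra+t\,\fs[g_j,\chi_j\phi]\bigr)\Bigr|\le C\sum_j(\varepsilon_j+\varepsilon_{j+1})\,\|\chi_j\phi\|_{+t}.
\]
By \eqref{eq:Hardy}, $\sum_j\|\chi_j\phi\|_{+t}^2\le C\|\phi\|_{+t}^2$. Now \eqref{eq:extra} follows from \eqref{eq:eps}.

\emph{Step 4: the case $t\ge\tau(Y)$.} No localization is needed. Repeat Step 2 once, with $\|v\|$ in place of every $\nu_{k,a}(v)$ and $(t\,\fs[v])^{1/2}$ in place of every $e_k(v)$. The inequality of Lemma~\ref{l:win}(c) then holds on $\ker P_Y$ by Lemma~\ref{l:tau}(a). The inequality of Lemma~\ref{l:div} follows from \eqref{eq:Vl} with $s=t$. The resulting function $g=G(q)$ satisfies \eqref{eq:extra} by \eqref{eq:id2}.
\end{proof}

\section{The $T_n$-property}\label{s:T}

\subsection{Sufficiency for the resolvent bound}

\begin{proposition}\label{p:TV}
Let $w$ have the $T_n$-property on $X$. Then there is $K$ such that $\fs$ satisfies $(V_{K,t})$ on $H_0^n(Y)$ for all $t>0$ and all compact intervals $Y\subset X$.
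\end{proposition}

\begin{proof}
Let $u\in H_0^n(Y)$. Take $\sigma$ from Subsection~\ref{ss:win}, with $\sigma=\infty$ if $t\ge\tau(Y)$. Put $\sigma_1(x)=\min\{\sigma(x),\frac1{10}\dist(x,\partial Y)\}$. By \eqref{eq:Hardy} and the classical Hardy inequality,
\begin{equation}\label{eq:H1}
t\int_Y\sigma_1^{-2n}|u|^2\le C\|u\|_{+t}^2 .
\end{equation}
Split the interior of $Y$ into intervals $I$ with $\int_Idx/\sigma_1=\frac13$. Since $\sigma_1$ is $\frac1{10}$-Lipschitz, we have $3I\subset Y$, $\tau(3I)\le t$, and $\sigma_1\asymp|I|$ on $3I$. Moreover, the intervals $3I$ have bounded overlap. Put
\[
Q_I=P_{3I}u,\qquad m_I=\|Q_I\|_I^2,\qquad b_I=t|I|^{1-2n}\max_I|Q_I|^2 .
\]
Lemma~\ref{l:tau}(a), the Sobolev inequality on $I$ and \eqref{eq:H1} give
\begin{equation}\label{eq:sums}
\sum_I\|u-Q_I\|_{3I}^2\le Ct\,\fs[u],\qquad\sum_Ib_I\le C\|u\|_{+t}^2 .
\end{equation}

Let $0<\eta<1$. Consider any finite family $\mathcal F$ of intervals with $m_I>\eta^2b_I$, and put $m=\sum_{\mathcal F}m_I$. For $I\in\mathcal F$ take $\varphi_I$ from Definition~\ref{def:T}, multiplied by a unimodular constant so that $\int Q_I\varphi_Iw\ge c\,m_I$. By \eqref{eq:T1},
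\[
\|\varphi_I\|^2\le m_I,\qquad t\,\fs[\varphi_I]\le b_I\le m_I/\eta^2 .
\]
So $\varphi=\sum_{\mathcal F}\varphi_I$ satisfies $\|\varphi\|_{+t}^2\le Cm/\eta^2$. Therefore
\[
c\,m\le\Bigl|\int u\,\varphi\,w\Bigr|+\sum_{\mathcal F}\|u-Q_I\|_{3I}\|\varphi_I\|\le C\sqrt m\,\bigl(\eta^{-1}\|Ju\|_{-t}+(t\,\fs[u])^{1/2}\bigr).
\]
This bounds the sum of all $m_I$ with $m_I>\eta^2b_I$. The other $m_I$ add up to at most $C\eta^2\|u\|_{+t}^2$. Together with \eqref{eq:sums} we obtain
\[
\|u\|^2\le C\bigl(t\,\fs[u]+\eta^{-2}\|Ju\|_{-t}^2+\eta^2\|u\|^2\bigr).
\]
A small $\eta$ completes the proof.
\end{proof}

\subsection{Necessity}
Let $\cV_0(X)$ be the completion of $C_c^\infty(X)$ in the norm $(\|u\|^2+\fs[u])^{1/2}$. By Lemma~\ref{l:tau}(b), it is continuously embedded in $H^n_{\rm loc}(X)$, and $\fs$ is a closed form on it. We shall assume that
\begin{equation}\label{eq:inj}
X\ne\nR\qquad\text{or}\qquad w\notin L^1(\nR).
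\end{equation}
Then $\cV_0(X)$ contains no nonzero element of $\cP_n$. In the first case this follows from Hardy's inequality at a finite endpoint. In the second case no nonzero polynomial lies in $\cK$.

The inequality $(V_{K,t})$ supplies test functions which need not be localized. The point of the next proof is that, for a suitable $t$, they can be cut off.

\begin{proposition}\label{p:VT}
Assume \eqref{eq:inj}. If $\fs$ satisfies $(V_{K,t})$ on $\cV_0(X)$ for all $t>0$, then $w$ has the $T_n$-property on $X$.
\end{proposition}

\begin{proof}
Put $\Lambda=2\cdot4^n$. It suffices to treat intervals with $\Lambda I\subset X$. Indeed, if $3I\subset X$, split $I$ into $\Lambda$ equal parts and take a part $I'$ on which $\|P\|_{I'}$ is largest. Then $\Lambda I'\subset2I$, and a fixed multiple of a test function for $I'$ is a test function for $I$.

The hypothesis and the conclusion are invariant under affine changes of variable. So let $I=[-1,1]$, $B=[-\Lambda,\Lambda]\subset X$, and $P\in\cP_n$ with $\max_I|P|=1$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $I$. Put $u_0=\chi P$, $m=\|u_0\|$ and $\epsilon=1/(8\sqrt K)$.

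\emph{Step 1: the choice of the scale.} Let
\[
E=\inf\bigl\{\fs[u]:\ u\in\cV_0(X),\ \|u-u_0\|\le\epsilon m\bigr\}.
\]
By weak compactness the infimum is attained at some $u\ne0$. Hence $0<E\le\fs[u_0]\le C$. Put $t=m^2/(2KE)$, so that $t\ge c\,m^2$. Since $\|u\|\ge\frac78m$, the inequality $(V_{K,t})$ gives $\|Ju\|_{-t}>4\epsilon m$. Thus $\|Ju_0\|_{-t}>3\epsilon m$, and there is $\phi\in\cV_0(X)$ with
\begin{equation}\label{eq:phi}
\|\phi\|\le1,\qquad\fs[\phi]\le1/t\le C/m^2,\qquad|\la Ju_0,\phi\ra|\ge\epsilon m.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\max_B|\phi|\le C/m.
\end{equation}
Granting this, we have $\fs[\chi\phi]\le C/m^2$. Since $\|P\|_I\le m$, the function $\varphi=c\,\|P\|_I\,\chi\bar\phi$ with a small $c$ satisfies \eqref{eq:T1}, and \eqref{eq:T2} follows from \eqref{eq:phi}.

If $\tau(B)\ge t$, then \eqref{eq:claim} follows from Lemma~\ref{l:tau}(b). So let $\tau(B)<t$, and put $\Phi=P_B\phi$, $\psi=\phi-\Phi$ and $d=\max_B|\Phi|$. By Lemma~\ref{l:tau}(a),
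\begin{equation}\label{eq:Phi}
\|\Phi\|_B\le2,\qquad\max_B|\psi^{(k)}|^2\le C/t\quad(k<n).
\end{equation}
It remains to prove that $dm\le C$, and we may assume that $d>0$.

\emph{Step 2: a competitor for $u$.} The polynomial $\Phi$ has fewer than $n$ roots. Hence there is $r\in\{2\cdot4^l:0\le l<n\}$ such that no root satisfies $r<|\xi|<4r$. Write $\Phi=\Phi_1\Phi_2$, where $\Phi_1$ is monic of degree $k$ and collects the roots $\xi_1,\dots,\xi_k$ with $|\xi_i|\le r$. On $[-3r,3r]\subset B$ we have $|\Phi_2|\asymp d$, and the derivatives of $1/\Phi_2$ up to order $n$ are bounded by $C/d$.

Let $H$ be the polynomial of degree less than $k$ which interpolates $u_0/\Phi_2$, in the sense of Hermite, at $\re\xi_1,\dots,\re\xi_k$. If $k=0$, let $H=0$. The coefficients of $H$ are bounded by $C/d$, and for $|x|\le3r$ we have
\begin{equation}\label{eq:herm}
|H\Phi_2-u_0|\le C\prod_i|x-\re\xi_i|\le C|\Phi_1|\le C|\Phi|/d .
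\end{equation}
Fix $\chi_1\in C_c^\infty(-3r,3r)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $[-2r,2r]$. Put $R=(1-\chi_1)H/\Phi_1$. Then $|R^{(j)}(x)|\le Cd^{-1}(1+|x|)^{-j}$ for $j\le n$. Hardy's inequality on the two sides of $0$ gives
\begin{equation}\label{eq:Rm}
\fs[Rv]\le Cd^{-2}\Bigl(\fs[v]+\sum_{l<n}|v^{(l)}(0)|^2\Bigr),\qquad v\in H^n_{\rm loc}(X).
\end{equation}
In particular, multiplication by $R$ preserves $\cV_0(X)$. So
\[
u_1=\chi_1H\Phi_2+R\phi=H\Phi_2+R\psi
\]
belongs to $\cV_0(X)$.

Since $H\Phi_2\in\cP_n$, the estimates \eqref{eq:phi}, \eqref{eq:Phi} and \eqref{eq:Rm} give
\[
\fs[u_1]=\fs[R\psi]\le\frac C{td^2}\le\frac{CE}{(dm)^2}.
\]
Also $u_1-u_0=\chi_1(H\Phi_2-u_0)+R\phi$. By \eqref{eq:herm}, \eqref{eq:Phi} and \eqref{eq:phi},
\[
\|u_1-u_0\|\le C\bigl(\|\Phi\|_B+\|\phi\|\bigr)/d\le C/d .
\]
If $dm$ exceeded a sufficiently large constant, we would have $\|u_1-u_0\|\le\epsilon m$ and $\fs[u_1]<E$. This contradicts the definition of $E$, and \eqref{eq:claim} follows.
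\end{proof}

\section{Regularity of critical points}

\subsection{Regular problems}
Let $Y$ be a compact interval and let $w\in L^1(Y)$. Consider the expression $\sum_{k=0}^n(-1)^k(p_ku^{(k)})^{(k)}$ with real coefficients $p_k\in L^1(Y)$, where $p_n>0$ and $p_n,1/p_n\in L^\infty(Y)$. Impose any self-adjoint boundary conditions, separated or not, for which the resulting operator is positive definite. Its form $\fl$ is defined on the subspace of $H^n(Y)$ determined by the essential boundary conditions (see \cite{CL}), and it is comparable to $\|u\|_{H^n}^2$. Only these features are used below.

\begin{theorem}\label{t:reg}
Let $w\in L^1(Y)$ be real and nonzero a.e. Let $\cV$ be a closed subspace with $H_0^n(Y)\subseteq\cV\subseteq H^n(Y)$, and let $\fl$ be a form on $\cV$ with $\fl[u]\asymp\|u\|_{H^n}^2$. For $A=JL$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] The eigenfunctions of $A$ form a Riesz basis of $L^2_{|w|}(Y)$.
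\item[(b)] $A$ is similar to a self-adjoint operator in a Hilbert space.
\item[(c)] $A$ satisfies {\rm(LRG)}.
\end{enumerate}
\end{theorem}

\begin{proof}
The eigenvalues are real, so (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c). By Lemma~\ref{l:V}, $\fl$ satisfies $(V_{K,t})$ for all $t>0$. We have $\fl[u]\asymp\fs[u]+\|u\|^2$. Hence for $s\le1$ the norms $\|\cdot\|_{\pm s}$ built from $\fl$ and from $\fs$ are uniformly equivalent, and
\[
\|u\|^2\le K'\bigl(s\,\fs[u]+s\|u\|^2+\|Ju\|_{-s}^2\bigr)
\]
with some $K'\ge1$. Thus $\fs$ satisfies $(V_{2K',s})$ for $s\le t_0=1/(2K')$.

For $f\in\cK$ and $t<t_0$ take $g_t$ from Theorem~\ref{t:extra}. By Lemma~\ref{l:def} we have $\|g_t\|\le C\|f\|$, and so
\[
t\,\fl[g_t]+\|Jg_t-f\|_{-t}^2\le Ct\Bigl(\|f\|^2+\sum_\zeta\fs[u_\zeta(t)]\Bigr).
\]
By the same lemma, the integral of the right side over $(0,t_0)$ against $dt/t$ is at most $C\|f\|^2$. Proposition~\ref{p:Riesz} gives (a).
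\end{proof}

\subsection{The Friedrichs realization}
Let $X$, $p$ and $w$ be as in \eqref{eq:prob}, and let $\fl[u]=\int p\,|u^{(n)}|^2$. Denote by $A$ the operator $JL$ obtained from $\fl$ on $\cV_0(X)$. For a compact interval $Y\subset X$, denote by $A_Y$ the operator in $L^2_{|w|}(Y)$ obtained from $\fl$ on $H_0^n(Y)$.

\begin{theorem}\label{t:main}
Assume that $X\ne\nR$ or $w\notin L^1(\nR)$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $A$ is similar to a self-adjoint operator in a Hilbert space.
\item[(b)] $A$ satisfies {\rm(LRG)}.
\item[(c)] $w$ has the $T_n$-property on $X$.
\item[(d)] The eigenfunctions of each $A_Y$ form a Riesz basis, with bounds independent of the compact interval $Y\subset X$.
\end{enumerate}
The implications {\rm(c)}$\Rightarrow${\rm(d)}$\Rightarrow${\rm(a)} also hold when $X=\nR$ and $w\in L^1(\nR)$.
\end{theorem}

\begin{proof}
Note that $\fl\asymp\fs$. The implication (a)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(c) follows from Lemma~\ref{l:V} and Proposition~\ref{p:VT}.

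Assume (c). By Proposition~\ref{p:TV}, $(V_{K,t})$ holds on $H_0^n(Y)$ with $K$ independent of $Y$ and $t$. Theorem~\ref{t:extra} and Lemma~\ref{l:def} then verify the hypothesis of Proposition~\ref{p:Riesz} with $t_0=\infty$ and with constants independent of $Y$. This proves (d).

Assume (d), and let $Y_1\subset Y_2\subset\cdots$ be compact intervals whose interiors exhaust $X$. Then
\begin{equation}\label{eq:powers}
\|(A_{Y_k}-iy)^{-j}\|\le C|y|^{-j}\qquad\text{for all }j,k\ge1,\quad y\in\nR\setminus\{0\}.
\end{equation}
By Lemma~\ref{l:V}, $(V_{K,t})$ holds on each space $\cV_k=H_0^n(Y_k)$ with one $K$. These spaces increase, their union is dense in $\cV_0(X)$, and $\|Ju\|_{-t}$ can only grow when the space of test functions is enlarged. So $(V_{K,t})$ holds on $\cV_0(X)$ as well.

Let $T=tL\pm iJ$, $f\in\cK$ and $u=T^{-1}f$. Let $u_k\in\cV_k$ solve the corresponding problem on $Y_k$. Then $T(u-u_k)$ annihilates $\cV_k$. For every $v\in\cV_k$, the estimate \eqref{eq:apriori} on $\cV_k$ therefore gives $\|u_k-v\|_{+t}\le C\|u-v\|_{+t}$. Hence $u_k\to u$.

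This means that the operators $(A_{Y_k}-iy)^{-1}$, extended by zero, converge strongly to $(A-iy)^{-1}$. Consequently \eqref{eq:powers} holds for $A$. By the generation theorem for groups \cite[Section~II.3]{EN}, $iA$ generates a uniformly bounded $C_0$-group. By the theorem of Sz.-Nagy \cite{SzN}, such a group in a Hilbert space is similar to a unitary group. This proves (a).
\end{proof}

\begin{corollary}\label{c:mon}
Assume that $X\ne\nR$ or $w\notin L^1(\nR)$. If the Friedrichs realization of order $2n$ on $X$ is similar to a self-adjoint operator, then so is the Friedrichs realization of every order $2k\le2n$ on every open subinterval of $X$, with the same weight.
\end{corollary}

\begin{proof}
The $T_n$-property passes to subintervals. For $n\ge2$ it implies the $T_{n-1}$-property, because $\int|\varphi^{(n-1)}|^2\le9|I|^2\int|\varphi^{(n)}|^2$ for $\varphi\in H_0^n(3I)$.
\end{proof}

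\section{Examples}\label{s:ex}

\begin{example}
Let $|w|$ be the restriction to $X$ of a doubling weight on $\nR$. Then, for every $n$, the $T_n$-property is equivalent to the following form of the para-accretivity condition of David, Journ\'e and Semmes \cite{DJS}: every $I$ with $3I\subset X$ contains an interval $I'$ such that
\begin{equation}\label{eq:para}
\Bigl|\int_{I'}w\Bigr|\ge c\int_I|w|.
\end{equation}

To see that \eqref{eq:para} is necessary, apply Definition~\ref{def:T} to $\frac13I$ and $P=1$. We get $\varphi\in H_0^n(I)$ with $\int|\varphi'|\le C$ and $|\int\varphi w|\ge c\int_I|w|$. An integration by parts gives \eqref{eq:para}.

Conversely, let $\max_I|P|=|P(x_1)|=1$ with $x_1\in I$, and let $\epsilon>0$ be small. There is an interval $I_1\subset I$ with $|I_1|\asymp\epsilon|I|$ such that $|P-P(x_1)|\le\epsilon$ on $2I_1$. Take $I'\subset I_1$ from \eqref{eq:para}. Let $0\le\chi\le1$ be a smooth function which equals $1$ on $I'$, vanishes outside the $\epsilon|I_1|$-neighborhood of $I'$, and varies on the scale $\epsilon|I_1|$. By the doubling property, the $|w|$-measure of the two collars is at most $C\epsilon^\gamma\int_{I_1}|w|$ for some $\gamma>0$. For a fixed small $\epsilon$ we obtain
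\[
\Bigl|\int P\chi w\Bigr|\ge c\int_{I_1}|w|\ge c_\epsilon\int_I|w|.
\]
A fixed multiple of $\chi$ is the required test function.

For instance, let $w=\pm1$ on the gaps of the middle-thirds Cantor set in $X=(0,1)$, with an arbitrary sign on each gap. Every interval contains a piece of a gap of comparable length. So the clamped problem \eqref{eq:prob} has the Riesz basis property in every order. For $w(x)=\sgn\sin(1/x)$ it fails in every order, since $\int_{I'}w=O(h^2)$ for all $I'\subset[2h,3h]$.
\end{example}

\begin{example}
Fix $n\ge1$. We construct $w\in L^1(0,1)$ which has the $T_n$-property but not the $T_{n+1}$-property. By Theorem~\ref{t:main} and Corollary~\ref{c:mon}, the clamped problem with this weight has the Riesz basis property exactly in the orders $2,4,\dots,2n$.

For a small $\epsilon>0$ let $h=\sum_{j=0}^{2n}(-1)^j\binom{2n}j\mathbf 1_{(j\epsilon,(j+1)\epsilon)}$. This function annihilates the polynomials of degree less than $2n$, and $\int x^{2n}h=(2n)!\,\epsilon^{2n+1}$. Let $\pi$ be the monic Legendre polynomial of degree $n$. On $[-1,1]$ put $w_0=1-\gamma h$, where $\gamma=\int_{-1}^1\pi^2\big/\int x^{2n}h$. For small $\epsilon$ we have $\gamma>1$, so the step function $w_0$ does not vanish. It satisfies
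\begin{equation}\label{eq:w0}
\int_{-1}^1|P|^2w_0=\int_{-1}^1|P|^2\quad(P\in\cP_n),\qquad\int_{-1}^1\pi\,Q\,w_0=0\quad(Q\in\cP_{n+1}).
\end{equation}
For $k\ge1$ let $a_k=10^{-k}$, $\ell_k=a_k/(4k)$ and $Z_k=[a_k-\ell_k,a_k+\ell_k]$. Put
\[
w(x)=k^{2n+2}\,w_0\bigl((x-a_k)/\ell_k\bigr)\quad\text{on }Z_k,\qquad w=1\quad\text{elsewhere in }(0,1).
\]

\emph{The $T_n$-property holds.} Let $3I\subset(0,1)$ and $0\ne P\in\cP_n$. It suffices to find $\chi\in C_c^\infty(2I)$ with $0\le\chi\le1$, $|\chi^{(j)}|\le C|I|^{-j}$ for $j\le n$, and
\[
\|\chi P\|\ge c\,\|P\|_I,\qquad\Bigl|\int\chi|P|^2w\Bigr|\ge c\,\|\chi P\|^2 .
\]
Then $\varphi=c'\|P\|_I\,\chi\bar P/\|\chi P\|$ is a test function for a small $c'$.

The interval $2I$ meets at most one $Z_k$. If some $Z_k$ lies in $\frac32I$, take $\chi=1$ on $\frac32I$. The first identity in \eqref{eq:w0} and the equivalence of norms on $\cP_n$ give $\int\chi|P|^2w\ge c\int\chi|P|^2|w|$, as required. Otherwise, $I$ meets boundedly many maximal intervals $G$ on which $w$ is constant, and each of them satisfies $|G\cap2I|\ge c|I|$. Choose the $G$ for which $\|P\|_{G\cap I}$ is largest, and let $\chi$ be a bump function in $G\cap2I$.

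\emph{The $T_{n+1}$-property fails.} Use the variable $(x-a_k)/\ell_k$ and divide the weight by a constant. Take $I=[-k,k]$ and $P=\pi$. The weight equals $w_0$ on $[-1,1]$ and $k^{-2n-2}$ on the rest of $3I$. So $\|\pi\|_I\asymp1$, whereas the norm of $\pi$ over $3I\setminus[-1,1]$ is $O(k^{-1/2})$.

Let $\varphi$ satisfy \eqref{eq:T1} with $n+1$ in place of $n$. Then $\|\varphi\|=O(1)$ and $\int|\varphi^{(n+1)}|^2=O(1/k)$. On $[-1,1]$, therefore, $\varphi$ differs from an element of $\cP_{n+1}$ by $O(k^{-1/2})$. The second identity in \eqref{eq:w0} gives $\int\pi\varphi w=O(k^{-1/2})$. Thus \eqref{eq:T2} cannot hold with $c$ independent of $k$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMN} P.~Auscher, A.~McIntosh, A.~Nahmod, Holomorphic functional calculi of operators, quadratic estimates and interpolation, Indiana Univ. Math. J. 46 (1997), 375--403.

\bibitem{Be} R.~Beals, Indefinite Sturm--Liouville problems and half-range completeness, J. Differential Equations 56 (1985), 391--407.

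\bibitem{BPT} J.~Behrndt, F.~M.~Philipp, C.~Trunk, On non-negative operators in Krein spaces and their perturbations, arXiv:2603.28403.

\bibitem{CD} B.~\'Curgus, V.~Derkach, Partially fundamentally reducible operators in Kre\u{\i}n spaces, Integral Equations Operator Theory 82 (2015), 469--518.

\bibitem{CDT} B.~\'Curgus, V.~Derkach, C.~Trunk, Indefinite Sturm--Liouville operators in polar form, Integral Equations Operator Theory 96 (2024), Paper No.~2.

\bibitem{CFK} B.~\'Curgus, A.~Fleige, A.~Kostenko, The Riesz basis property of an indefinite Sturm--Liouville problem with non-separated boundary conditions, Integral Equations Operator Theory 77 (2013), 533--557.

\bibitem{CL} B.~\'Curgus, H.~Langer, A Kre\u{\i}n space approach to symmetric ordinary differential operators with an indefinite weight function, J. Differential Equations 79 (1989), 31--61.

\bibitem{DJS} G.~David, J.-L.~Journ\'e, S.~Semmes, Op\'erateurs de Calder\'on--Zygmund, fonctions para-accr\'etives et interpolation, Rev. Mat. Iberoamericana 1 (1985), no.~4, 1--56.

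\bibitem{EN} K.-J.~Engel, R.~Nagel, One-Parameter Semigroups for Linear Evolution Equations, Springer, New York, 2000.

\bibitem{KK} I.~M.~Karabash, A.~S.~Kostenko, Indefinite Sturm--Liouville operators with the singular critical point zero, Proc. Roy. Soc. Edinburgh Sect. A 138 (2008), 801--820.

\bibitem{KM} I.~M.~Karabash, M.~M.~Malamud, Indefinite Sturm--Liouville operators $(\sgn x)(-\frac{d^2}{dx^2}+q(x))$ with finite-zone potentials, Oper. Matrices 1 (2007), 301--368.

\bibitem{Ko13} A.~Kostenko, The similarity problem for indefinite Sturm--Liouville operators and the HELP inequality, Adv. Math. 246 (2013), 368--413.

\bibitem{Ko14} A.~Kostenko, On a necessary aspect for the Riesz basis property for indefinite Sturm--Liouville problems, Math. Nachr. 287 (2014), 1710--1732.

\bibitem{La} H.~Langer, Spectral functions of definitizable operators in Krein spaces, Lecture Notes in Math. 948, Springer, Berlin, 1982, 1--46.

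\bibitem{NT} N.~Nikolski, S.~Treil, Linear resolvent growth of rank one perturbation of a unitary operator does not imply its similarity to a normal operator, J. Anal. Math. 87 (2002), 415--431.

\bibitem{Pa03} A.~I.~Parfenov, On an embedding criterion for interpolation spaces and application to indefinite spectral problems, Siberian Math. J. 44 (2003), 638--644.

\bibitem{Pa04} A.~I.~Parfenov, The \'Curgus condition in indefinite Sturm--Liouville problems, Mat. Tr. 7 (2004), no.~1, 153--188.

\bibitem{Py89} S.~G.~Pyatkov, Some properties of eigenfunctions of linear pencils, Siberian Math. J. 30 (1989), 587--597.

\bibitem{Py01} S.~G.~Pyatkov, Elliptic eigenvalue problems involving an indefinite weight function, Mat. Tr. 4 (2001), no.~2, 138--154.

\bibitem{Sh} Z.~Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, Ann. Inst. Fourier (Grenoble) 45 (1995), 513--546.

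\bibitem{SzN} B.~Sz.-Nagy, On uniformly bounded linear transformations in Hilbert space, Acta Sci. Math. (Szeged) 11 (1947), 152--157.

\bibitem{Vo} H.~Volkmer, Sturm--Liouville problems with indefinite weights and Everitt's inequality, SIAM J. Math. Anal. 27 (1996), 1073--1095.

\end{thebibliography}

\end{document}
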